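\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Prob}{\mathbb P}
\begin{document}

\title{Sharp loglognormal law for flat-top solitons in an extended Korteweg-de Vries equation with random linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the extended Korteweg-de Vries (eKdV) equation whose linear growth/damping coefficient is a white noise in time. Earlier simulations indicated that the probability density function of the soliton parameter $\kappa$ diverges loglognormally at the limiting value $\kappa_m$. We define $\kappa$ by the scattering problem and prove, for the full equation with its shelf and radiation, that
$\ln\Prob(\kappa_m-\kappa<\delta)\sim-[\ln\ln(\kappa_m/\delta)]^2/(2S)$ as $\delta\to0$, where $S$ is the accumulated disorder strength. The result holds for every disorder strength and every smooth localized initial wave of positive mass. The coefficient is four times the one given by the adiabatic energy balance. We also prove that if $\kappa$ is computed from the peak height of the wave, its density has at most an inverse square root singularity.
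\end{abstract}

\section{Introduction}

Long internal waves of large amplitude are commonly modelled by the extended Korteweg-de Vries (eKdV), or Gardner, equation, in which a cubic nonlinearity competes with the quadratic one. Its solitons have bounded height. As their parameter $\kappa$ tends to a limiting value $\kappa_m$, they broaden into flat-top waves of width proportional to $|\ln(\kappa_m-\kappa)|$ \cite{gpps}. A lognormal tail for the width therefore corresponds to a loglognormal divergence of the probability density function (PDF) of $\kappa$.

Such a divergence was found for cubic-quintic Schr\"odinger equations with random gain, by adiabatic perturbation theory and simulations \cite{pdc,pcdn}. On the basis of a mass balance, Peleg, Chung, Dohnal and Nguyen \cite[Sec.~IV\,B]{pcdn} expected it for the eKdV equation as well. Chung \cite{chung} supported this by fitting a three-parameter loglognormal curve to Monte Carlo data. Both papers left the theory open because of radiation: a perturbed soliton leaves behind a shelf that carries a substantial part of the mass \cite{kn}. A further difficulty is that a wide soliton behaves as a pair of kinks \cite{gosi}, for which the adiabatic approximation can fail \cite{ors}.

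For the ordinary KdV equation with noise, effective laws for the soliton parameters were obtained by inverse scattering \cite{garnier} and by modulation theory \cite{dbd,wh}. Recently, Holmer and Zhang \cite{hz} proved an approximation for speed and position in which the speed is measured by the scattering eigenvalue. These works concern small noise, and the estimates of \cite{dbd,wh,hz} hold while the wave stays near a soliton. The divergence at $\kappa_m$ is produced by rare realizations with arbitrarily large gain, which lie outside that regime.

In this paper we prove the loglognormal law for the eKdV equation and determine its coefficient, without assuming that the wave resembles a soliton. To our knowledge, neither an upper nor a lower bound of this type had been proved. The main step shows that, with overwhelming probability, the mass in any interval is at most proportional to the gain, up to a power of a logarithm. We also find that the definition of $\kappa$ matters. The law holds for the scattering parameter, and it fails asymptotically for the parameter inferred from the peak height.

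The paper is arranged as follows. Sec.~2 sets up the model and states the results. Sec.~3 contains the proofs, and Sec.~4 gives our conclusions.

\section{The eKdV equation with random linear growth/damping}

The model of \cite{chung} is
\begin{equation}
\partial_tu+6u(1-\epsilon_nu)\partial_zu+\partial_z^3u=\epsilon\xi(t)u,\qquad z\in\mathbb R, \label{ekdv}
\end{equation}
where $\epsilon_n>0$ and $\xi$ is a centered Gaussian white noise with $\langle\xi(t)\xi(t')\rangle=D\delta(t-t')$. We use the Stratonovich interpretation. For $\epsilon=0$ there are solitons
\begin{equation}
u_s=\frac{4\kappa^2}{1+(1-\kappa^2/\kappa_m^2)^{1/2}\cosh[2\kappa(z-4\kappa^2t)]},\qquad 0<\kappa<\kappa_m=\frac1{2\sqrt{\epsilon_n}}. \label{soliton}
\end{equation}

There are two natural ways to assign a value of $\kappa$ to a general wave. The Gardner transformation
\[
q=\epsilon_nu^2-u+\sqrt{\epsilon_n}\,\partial_zu
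\]
maps the unperturbed equation to $q_t=6qq_z-q_{zzz}$ \cite{mgk}, whose flow preserves the spectrum of $-\partial_z^2+q$ \cite{lax}. We define the \emph{scattering parameter} $\kappa\ge0$ by
\begin{equation}
-\kappa^2=\inf\operatorname{spec}(-\partial_z^2+q). \label{kappa}
\end{equation}
When positive, it is the parameter of the leading soliton that emerges if the disorder is switched off. The \emph{peak parameter} is
\begin{equation}
\kappa_p=\sqrt{\eta/2-\eta^2/(16\kappa_m^2)},\qquad \eta=\sup_zu, \label{peak}
\end{equation}
with $\kappa_p=0$ if the radicand is negative. This is the formula used in \cite{chung}, with the amplitude read as the maximum of the field. For the wave (\ref{soliton}), $q$ is a translate of $-2\kappa^2\operatorname{sech}^2\kappa z$, and both definitions return $\kappa$.

Fix a time $t_f>0$ and let $S=D\epsilon^2t_f>0$. The form fitted in \cite{chung} is
\begin{equation}
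F(\kappa_m-\delta)\simeq\lambda_3\,
\frac{\exp\{-\lambda_2\ln^2[-\frac12\lambda_1\ln(\delta/2\kappa_m)]\}}{\delta\,|\ln(\delta/2\kappa_m)|}. \label{fit}
\end{equation}
A one-soliton ansatz gives conflicting predictions for $\lambda_2$. With $A=\exp(\epsilon\int_0^t\xi)$, the mass $\int u\,dz$ is exactly proportional to $A$, and the energy $\int u^2dz$ to $A^2$. For a wide soliton, however, both are proportional to the width. The energy balance, which is the usual adiabatic rule, suggests $\lambda_2=1/(8S)$. The mass balance, with the shelf ignored, suggests $\lambda_2=1/(2S)$. Our main result decides between them.

\begin{theorem}\label{main}
Let the initial wave $u_0$ be a real Schwartz function with $\int u_0\,dz>0$, for example a soliton (\ref{soliton}). The law of $\kappa$ at time $t_f$ has a density $F$ on $(0,\kappa_m)$. Put $\ell=\ln\ln(\kappa_m/\delta)$. There is a constant $C$ such that, for all sufficiently small $\delta>0$,
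\begin{equation}
\exp\Big[-\frac{(\ell+C)^2}{2S}\Big]\le\int_{\kappa_m-\delta}^{\kappa_m}F(\kappa)\,d\kappa\le\exp\Big[-\frac{(\ell-4\ln\ell-C)^2}{2S}\Big]. \label{law}
\end{equation}
The right-hand side also bounds $\delta F(\kappa_m-\delta)$ for almost every small $\delta$.
\end{theorem}

Thus the mean of $F$ over $(\kappa_m-\delta,\kappa_m)$ diverges as
\[
\delta^{-1}\exp[-\ell^2/(2S)+O(\ell\ln\ell)].
\]

\begin{theorem}\label{second}
Under the same assumptions, the law of $\kappa_p$ at time $t_f$ has a density $F_p$ on $(0,\kappa_m]$, and $F_p(\kappa_m-\delta)\le C\delta^{-1/2}$ for almost every small $\delta$.
\end{theorem}

Since the right-hand side of (\ref{fit}) is $\delta^{-1+o(1)}$, it cannot be the asymptotic form of $F_p$ for any positive $\lambda_1,\lambda_2,\lambda_3$.

\section{Analysis of the probability density function}

\subsection{Preliminaries}

We measure $u$, $z$ and $t$ in the units $(2\kappa_m)^2$, $(2\kappa_m)^{-1}$ and $(2\kappa_m)^{-3}$, and call the new space variable $x$. Then $\epsilon_n=1$ and $\kappa_m=1/2$. The final time becomes $T$, and $w=\ln A$ is a Brownian motion of variance $\sigma^2t$, with $\sigma^2T=S$. Positive constants $c,C$ may depend on $u_0,\sigma,T$ and may change from line to line.

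Writing $u=A\phi$ turns (\ref{ekdv}) into
\begin{equation}
\phi_t+(3A\phi^2-2A^2\phi^3)_x+\phi_{xxx}=0. \label{phi}
\end{equation}
The standard energy method \cite{kato} uses only the boundedness of the continuous coefficient $A$. It gives a unique local Schwartz solution, which is adapted, is $C^1$ in time, and continues as long as its $H^2$ norm stays bounded. Lemma~\ref{crude} below shows that it is almost surely global. Both $\|\phi\|_2$ and $M=\int\phi\,dx>0$ are conserved. We set
\[
v=u-\tfrac12,\qquad \Phi=\int_{-\infty}^x\phi,\qquad U=A\Phi,\qquad V=U-\tfrac x2,
\]
and write $\Phi_0$ for $\Phi$ at $t=0$. Note that $q+\frac14=v_x+v^2$.

Any quantity $G$ built from $u=e^w\phi(t)$ is a function of $w$ and $t$. A dot will denote $\partial_w$, and a subscript $t$ the derivative at fixed $w$. At $w=w(t)$, the latter is the derivative along the unperturbed flow. In particular,
\begin{equation}
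U_t=2u^3-3u^2-u_{xx}=2qu-q-u-q_x. \label{Ut}
\end{equation}
It\^o's formula reads
\begin{equation}
dG=(G_t+\tfrac12\sigma^2\ddot G)\,dt+\dot G\,dw. \label{ito}
\end{equation}

We shall work with
\[
L(u)=-\tfrac12\ln(1-4\kappa^2),
\]
which for a wide soliton is about half its width. We abbreviate $L(u(t))$ to $L(t)$. The event $\kappa>\kappa_m-\delta$ is the event $L>h$, where $\ln h=\ell+O(1)$ and $|dh/d\delta|\le1/\delta$. It therefore suffices to prove the bounds of Theorem~\ref{main} for $\Prob(L(T)>h)$ and for the density of $L(T)$ at $h$, \emph{with $\ell=\ln h$ from now on}.

\begin{lemma}\label{width}
The functional $L$ is convex, $L(0)=0$, and
\begin{gather}
0\le L(u)\le\min\{2\|U\|_\infty,\ \ln2+\|u\|_2^2\}, \label{Lup}\\
L(u)\ge V(x_2)-V(x_1)-2\ln(1+\|u\|_2)-4\qquad(x_1\le x_2). \label{Llow}
\end{gather}
\end{lemma}

\begin{proof}
We have $-\partial_x^2+q+\frac14=(\partial_x-v)^*(\partial_x-v)$. The inverse $K_u$ of $\partial_x-v$ on $L^2$ has the kernel $e^{V(x)-V(y)}\mathbf 1_{y<x}$. Hence $\frac14-\kappa^2=\|K_u\|^{-2}$, so that $\kappa<\frac12$ and $L=\ln(\|K_u\|/2)$.

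The logarithm of the kernel is affine in $u$. H\"older's inequality, applied to $(f,K_ug)$ with $f,g\ge0$, then shows that $L$ is convex, as in Kingman's theorem for positive matrices \cite{kingman}.

The kernel is at most $e^{2\|U\|_\infty-(x-y)/2}$. Since $u\le u^2+\frac14$, it is also at most $e^{\|u\|_2^2-(x-y)/4}$. Young's inequality gives (\ref{Lup}).

Finally, $V$ varies by at most $3/2$ on an interval of length $r=(1+\|u\|_2)^{-2}$. Testing $K_u$ on the indicators of $[x_1-r,x_1]$ and $[x_2,x_2+r]$ gives $\|K_u\|\ge re^{V(x_2)-V(x_1)-3}$, and (\ref{Llow}) follows.
\end{proof}

\begin{lemma}\label{crude}
Let $\tau_y$ be the first time at which $|w|\ge y$ or $\|u\|_{H^2}\ge e^y$. For large $y$ and $0<t\le T$ we have $\Prob(\tau_y\le t)\le Ce^{-cy^2/t}$. For $t\le\min(\tau_y,T)$,
\begin{equation}
\|\Phi_t\|_2+\|\Phi-\Phi_0\|_2+\|\Phi\|_\infty\le Ce^{4y}. \label{rough}
\end{equation}
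\end{lemma}

\begin{proof}
The unperturbed flow conserves
\[
\mathcal E=\int(q_x^2+2q^3)\,dx+C_0(1+\|u\|_2^2)^{24}.
\]
Expand the integral into monomials in $u,u_x,u_{xx}$. By the Gagliardo--Nirenberg inequality, each term other than $\|u_{xx}\|_2^2$ is bounded by $C(1+\|u\|_2)^6(1+\|u_{xx}\|_2)^{7/4}$. For large $C_0$, therefore, $\mathcal E$ is comparable to $\|u_{xx}\|_2^2+(1+\|u\|_2^2)^{24}$. As each monomial is homogeneous in $u$, we also get $|\dot{\mathcal E}|+|\ddot{\mathcal E}|\le C\mathcal E$.

By (\ref{ito}), $\ln\mathcal E$ has bounded drift and diffusion coefficients. The exponential martingale inequality, applied to $\ln\mathcal E$ and to $w$, gives the first claim. The bound (\ref{rough}) follows from (\ref{Ut}), integration in time, and $\|\Phi-\Phi_0\|_\infty^2\le\|\Phi-\Phi_0\|_2\|\phi-u_0\|_2$.
\end{proof}

\subsection{Riccati variables}

For $\lambda\ge\sqrt3/2$ put $k=(\lambda^2+\frac14)^{1/2}\ge1$, and consider
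\begin{equation}
\pm\tfrac12\omega_x+\lambda\sinh\omega=v. \label{omega}
\end{equation}
This equation contracts differences at a rate at least $2\lambda$ in the direction $\pm x$. It therefore has a unique bounded solution $\omega_\pm$, which depends smoothly on $u$. If $\lambda\sinh\omega_0=-\frac12$, then $\lambda\cosh\omega_0=k$, $|\omega_0|<1$, and $\omega_\pm-\omega_0$ is a Schwartz function.

The functions
\[
m_\pm=v\pm\lambda e^{\mp\omega_\pm}=\pm\big(\tfrac12\partial_x\omega_\pm+\lambda\cosh\omega_\pm\big)
\]
tend to $\pm k$ at both ends of the line. They satisfy the classical identities
\begin{equation}
m_x+m^2=q+k^2,\qquad m_t=\partial_x[(2q-4k^2)m-q_x]. \label{ric}
\end{equation}
The first follows by substitution. Both sides of the second are bounded solutions $f$ of $f_x+2mf=6qq_x-q_{xxx}$, and such a solution is unique.

We need to know how these variables respond to the gain.

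\begin{lemma}\label{gain}
Let $\omega=\omega_\pm$, $\zeta=\omega-\omega_0$, $J=\int_{-\infty}^x(\cosh\zeta-1)$ and $\Gamma=\ln(2+\|u\|_2)$. Uniformly in $x$ and $\lambda$,
\[
|\omega|+|\dot\omega|\le C\Gamma,\qquad|\ddot\omega|\le C\Gamma^2,\qquad
|J|+|\dot J|+|\ddot J|\le C\|u\|_2^2/\lambda^2.
\]
\end{lemma}

\begin{proof}
Put $s=\sinh\omega-\sinh\omega_0$, so that $\pm\frac12\zeta_x+\lambda s=u$. Squaring and integrating gives
\[
\tfrac14\|\zeta_x\|_2^2+\lambda^2\|s\|_2^2=\|u\|_2^2.
\]
Since $|\sinh\zeta|\le e|s|$, we have $\|\sinh\zeta\|_2\le e\|u\|_2/\lambda$. The inequality $\cosh\zeta-1\le\sinh^2\zeta$ now bounds $J$, and $\cosh\zeta-1\le\|\sinh\zeta\|_2\|\zeta_x\|_2$ bounds $\omega$.

Let $\mathcal P=\pm\frac12\partial_x+\lambda\cosh\omega$. Differentiating (\ref{omega}) and using $\dot u=u$, we find
\begin{gather*}
\mathcal P\dot\omega=u,\qquad
\mathcal P(\dot\omega-\omega)=\tfrac12+\lambda\sinh\omega-\lambda\omega\cosh\omega,\\
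\mathcal P(\ddot\omega-\dot\omega)=-\lambda\dot\omega^2\sinh\omega.
\end{gather*}
For bounded $f$, the maximum principle gives $\|f\|_\infty\le\|\mathcal Pf/(\lambda\cosh\omega)\|_\infty$. Applied to the second and third equations, it bounds $\dot\omega$ and $\ddot\omega$.

Multiply the first equation by $\dot\omega$ and the third by $\operatorname{sgn}(\ddot\omega-\dot\omega)$, and integrate. This yields
\[
\int|\ddot\omega-\dot\omega|\cosh\omega\le\int\dot\omega^2\cosh\omega\le\|u\|_2^2/\lambda^2.
\]
Now
\[
\dot J=\int_{-\infty}^x\dot\omega\sinh\zeta,\qquad
\ddot J=\dot J+\int_{-\infty}^x\big[\dot\omega^2\cosh\zeta+(\ddot\omega-\dot\omega)\sinh\zeta\big].
\]
The remaining bounds follow from the Cauchy--Schwarz inequality and $\cosh\zeta\le e\cosh\omega$.
\end{proof}

For the particular value $k=1$, define
\[
\rho=\tfrac12(m_+-m_-)=\tfrac{\sqrt3}4(e^{-\omega_+}+e^{\omega_-})>0,\qquad a=\tfrac12(m_++m_-).
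\]
By (\ref{ric}),
\begin{equation}
\rho_x=-2a\rho,\qquad a_x=q+1-a^2-\rho^2,\qquad\rho_t=\partial_x[(2q-4)\rho]. \label{rho}
\end{equation}
Here $1/(2\rho)$ is the diagonal Green's function of $-\partial_x^2+q+1$. The use of its reciprocal in a priori estimates follows Killip and Vi\c san \cite{kv}. Lemma~\ref{gain} gives
\begin{equation}
|\ln\rho|+|\partial_w\ln\rho|\le C\Gamma,\qquad|\partial_w^2\ln\rho|\le C\Gamma^2. \label{lnrho}
\end{equation}

\subsection{The upper bound}

The following estimate is the main step. It says that the primitive of $u/A$ stays moderate however large the gain is.

\begin{proposition}\label{mass}
For all large integers $n$, uniformly in $0<T'\le T$,
\[
\Prob\Big(\|\Phi(T')\|_\infty>Cn^2\exp\big[-\min_{[0,T']}w\big]\Big)\le Ce^{-cn}.
\]
\end{proposition}

\begin{proof}
Let $t_j=jT'/n$. Fix $j<n$, condition on the past at time $t_j$, and suppose that $t_j<\tau_n$. Let $\tau$ be the smallest of $t_{j+1}$, $\tau_n$ and the first time after $t_j$ at which $|w-w(t_j)|=1$. Set
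\[
R=\max\{1,A(t_j)\},\qquad b=400R/A(t_j),\qquad B=bA.
\]
On $[t_j,\tau]$ we have $B\ge120R$, $\|u\|_2\le CR$, $\Gamma\le Cn$ and $\Gamma^2\le CR$.

\emph{Step 1: corrected primitives.}
From here on, $k,m,\zeta,J$ refer to the plus sign in (\ref{omega}) with $\lambda=\sqrt R$, while $\rho$ and $a$ keep their meaning. Put $P=\int_{-\infty}^x(m-k)$ and
\[
f_+=U+\tfrac12\ln\rho,\qquad f_-=-f_+-\tfrac1k\big(P+\tfrac12\ln\rho\big).
\]
Let $\mathcal D=\partial_t-(2q-4)\partial_x$. Equations (\ref{Ut}), (\ref{ric}) and (\ref{rho}) give
\begin{gather*}
\mathcal DU=-q+3u-q_x,\qquad\mathcal D\ln\rho=2q_x,\\
\mathcal DP=2kq-4(k^2-1)(m-k)-q_x.
\end{gather*}
Thus $\mathcal Df_+=-q+3u$ and $\mathcal Df_-=-q-3u+4(k-k^{-1})(m-k)$. For both signs,
\begin{equation}
\mathcal Df_\pm\le-q+3|u|+4k|m|. \label{Df}
\end{equation}

Integrating $v=\frac12\omega_x+\lambda\sinh\omega$ and $m=\frac12\omega_x+\lambda\cosh\omega$, we obtain
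\[
kP+\tfrac12U=\tfrac14(2k+1)\zeta+\lambda^2J.
\]
Hence $f_\pm=\pm c_\pm U+N_\pm$, where $c_+=1$, $c_-=1-1/(2k^2)\ge\frac12$, and $N_\pm$ is a combination of $\zeta$, $J$ and $\ln\rho$ with bounded constant coefficients. By Lemma~\ref{gain} and (\ref{lnrho}), $N_\pm$ and its first two $w$-derivatives are $O(R)$. Fix a sign and put $g=f_\pm/B$. Since $\Phi$ does not depend on the variable $w$,
\begin{equation}
|g\mp c_\pm\Phi/b|+|\dot g|+|\ddot g|\le C. \label{g}
\end{equation}

\emph{Step 2: a differential inequality.}
Let $\varrho=\rho e^g$, so that $\varrho_x=(g_x-2a)\varrho$. Each $y\in\{a,v,m\}$ satisfies $y_x\le q+k^2-y^2$, and so
\[
(y\varrho)_x\le(q+k^2-y^2-2ay+yg_x)\varrho.
\]
Let $\bar y=(a+v+m)/3$ and $Y=(a^2+v^2+m^2)^{1/2}$. The sum of $y^2+2ay$ over the three choices is the form $3a^2+v^2+m^2+2av+2am$, whose smallest eigenvalue is $2-\sqrt3>\frac14$. Averaging therefore gives
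\begin{equation}
-q\varrho\le-(\bar y\varrho)_x+\big(k^2-\tfrac1{12}Y^2+Y|g_x|\big)\varrho. \label{coer}
\end{equation}
We have $\partial_xf_+=u-a$ and $\partial_xf_-=a-u-(m-k-a)/k$. Hence $|g_x|\le3(Y+1)/B\le(Y+1)/40$, and
\[
Y|g_x|+3|u|+4k|m|\le\tfrac1{12}Y^2+Ck^2.
\]
By (\ref{rho}), $\varrho_t=\partial_x[(2q-4)\varrho]+\varrho\,\mathcal Df_\pm/B$. Combining this with (\ref{Df}), (\ref{coer}) and $k^2\le B$, we arrive at
\begin{equation}
\varrho_t\le(\mathcal V\varrho)_x+C\varrho,\qquad\mathcal V=2q-4-\bar y/B. \label{key}
\end{equation}
The constant here does not depend on the size of the wave. In addition, $\ddot\varrho\le Cn^2\varrho$ by (\ref{lnrho}) and (\ref{g}).

\emph{Step 3: integration.}
Choose a smooth $\vartheta$ with values in $[0,1]$ that vanishes on $[-1,1]$ and equals $1$ outside $(-2,2)$. Set
\[
\Theta=\vartheta(\Phi-\Phi_0),\qquad Z=\int\Theta\varrho\,dx.
\]
The cutoff $\Theta$ does not depend on the variable $w$. It has compact support because $M$ is conserved, and by (\ref{rough}) this support has measure at most $e^{Cn}$.

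Where a derivative of $\Theta$ is nonzero, $|\Phi|\le C$ and so $\varrho\le e^{Cn}$. Also $\|\mathcal V\|_\infty+\|\Theta_t\|_2+\|\Theta_x\|_2\le e^{Cn}$. Hence (\ref{key}) gives
\[
Z_t+\tfrac12\sigma^2\ddot Z\le Cn^2Z+e^{Cn}.
\]
Consequently $e^{-Cn^2(t-t_j)}(Z+e^{Cn})$, stopped at $\tau$, is a nonnegative supermartingale. As $\tau-t_j\le T/n$, Markov's inequality shows that
\begin{equation}
\ln(1+Z(\tau))\le\ln(1+Z(t_j))+Cn \label{step}
\end{equation}
with conditional probability at least $1-e^{-n}$.

Let $\Phi^\pm=\sup_x(\pm\Phi)\ge0$. We claim that
\begin{equation}
|\ln(1+Z)-c_\pm\Phi^\pm/b|\le Cn. \label{compare}
\end{equation}
Indeed, $\ln\varrho=\pm c_\pm\Phi/b+O(n)$, and with the bound on the support this gives the upper estimate for $Z$. If $\Phi^\pm\ge\|\Phi_0\|_\infty+\|u_0\|_2+3$, then, because $\|\Phi_x\|_2=\|u_0\|_2$, there is a unit interval on which $\pm\Phi\ge\Phi^\pm-\|u_0\|_2-1$. On that interval $\Theta=1$, which gives the lower estimate. For smaller $\Phi^\pm$ the lower estimate is trivial.

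\emph{Step 4: summation.}
By Lemma~\ref{crude} and the reflection principle, $\tau=t_{j+1}$ for every $j$, except with probability $Ce^{-cn^2}+4ne^{-n/(2S)}$. Excluding a further probability $2ne^{-n}$, the bound (\ref{step}) holds for every $j$ and both signs. Then (\ref{compare}) gives
\[
\Phi^\pm(t_{j+1})\le\Phi^\pm(t_j)+Cn\max\{1,e^{-w(t_j)}\}.
\]
Summing over $j$ completes the proof.
\end{proof}

Call an event \emph{negligible} if its probability is $O(e^{-\ell^2/S})$ as $\ell\to\infty$. From now on $n=\lceil C_1\ell^2\rceil$, with $C_1$ so large that the event in Proposition~\ref{mass} is negligible. Outside that event, (\ref{Lup}) gives
\[
L(T')\le C\ell^4\exp\big[w(T')-\min_{[0,T']}w\big].
\]
The exponent has the law of $|w(T')|$, and $w(T')$ has variance at most $S$. Therefore
\begin{equation}
\sup_{T'\le T}\Prob(L(T')>h)\le\exp\Big[-\frac{(\ell-4\ln\ell-C)^2}{2S}\Big] \label{upper}
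\end{equation}
for large $h$. This is the upper bound in (\ref{law}).

\subsection{The lower bound}

We show that a gain close to $A_*=e^{w_*}=2h/M$ suffices for $L(T)>h$. Below, $o(1)$ denotes deterministic bounds that tend to zero as $h\to\infty$.

\emph{Step 1: a set of disorder realizations.}
Let $E$ be the event that
\[
w_*-2n^{-3}<w(T)<w_*-n^{-3},\qquad-1<w(t)-\tfrac tTw(T)<n^{-3}\quad(0\le t\le T).
\]
The two conditions are independent. The probability of the second is the ratio of the Dirichlet heat kernel of $(-1,n^{-3})$ to the free heat kernel, both taken at $(0,0)$. The first eigenfunction bounds this ratio below by $cn^{-6}$. Hence
\begin{equation}
\Prob(E)\ge cn^{-9}e^{-w_*^2/(2S)}. \label{PE}
\end{equation}
By Lemma~\ref{crude}, we can fix $t_0\in(0,T)$, independent of $h$, such that $\{\tau_{\ell/20}\le t_0\}$ is negligible. The event $\{\tau_n\le T\}$ is negligible too. On $E$ we have $-1<w<w_*$ throughout, and $w>c_0\ell$ on $[t_0,T]$, where $c_0=t_0/(2T)$.

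\emph{Step 2: little mass moves far to the right.}
We use Kato's weighted identity \cite{kato}. The weight $\psi=(1+e^{-(x-3t-x_0)})^{-1}$ obeys $|\psi_{xxx}|\le\psi_x$. Since $4u-3u^2\le\frac43$,
\[
\frac d{dt}\int\psi\phi^2=\int\big[(4u-3u^2-3)\psi_x+\psi_{xxx}\big]\phi^2-3\int\psi_x\phi_x^2\le0.
\]
As $u_0$ is a Schwartz function, $\int_{x>x_0+3T}\phi^2\le Cx_0^{-4}$ for $x_0\ge1$. Summing over unit intervals, we find for every realization that
\begin{equation}
\Phi(\ell,t)=M+O(1/\ell),\qquad0\le t\le T. \label{right}
\end{equation}

\emph{Step 3: an almost monotone quantity.}
Define
\[
G=\frac x{A_*}-2\Phi,\qquad G_*=\max_{x\le\ell}G,\qquad X=\frac1A\ln\int_{-\infty}^\ell e^{AG}dx.
\]
Suppose that $\tau_{\ell/20}>t_0$ and $w(t_0)>c_0\ell$. By (\ref{rough}), $\|\Phi(t_0)-\Phi_0\|_2\le Ch^{1/5}$. Thus $|\Phi(t_0)-\Phi_0|\le Ch^{-1/20}$ at some point of $[-2\sqrt h,-\sqrt h]$. Both $\Phi_0$ and $x/A_*$ are $o(1)$ there, so
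\begin{equation}
G_*(t_0)\ge-o(1). \label{start}
\end{equation}
Let $\tau$ be the smallest of $T$, $\tau_n$ and the first time after $t_0$ at which $w\notin(c_0\ell,w_*)$ or $X\le-M$. We estimate the terms of (\ref{ito}) for $X$ on $[t_0,\tau]$, where $h^{c_0}\le A\le A_*$.

For $\theta\in\{\frac12,1\}$ let $Z_\theta=\int_{-\infty}^\ell e^{\theta A(G-G_*)}dx$. On an interval of length $A^{-2}$ to the left of a maximizer we have $A(G_*-G)\le C$. Everywhere on $(-\infty,\ell]$ we have $G-G_*\le\min\{0,\,x/A_*+4\|\Phi\|_\infty\}$. With (\ref{rough}), these two facts give $|\ln Z_\theta|\le Cn$.

Let $\langle\cdot\rangle$ denote the average with weight $e^{AG}$ on $(-\infty,\ell]$. By Jensen's inequality,
\[
0\le G_*-\langle G\rangle\le\frac2A\ln\frac{Z_{1/2}}{Z_1}.
\]
Moreover $X=G_*+A^{-1}\ln Z_1$, $\dot X=\langle G\rangle-X$, and $\ddot X=A\langle(G-\langle G\rangle)^2\rangle-\dot X$. Therefore
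\begin{equation}
|X-G_*|+|\dot X|\le Cnh^{-c_0},\qquad\ddot X\ge-Cnh^{-c_0}. \label{Xw}
\end{equation}

To estimate $X_t$, put $\beta=A/A_*\le1$, $y=u-\beta/2$ and $\chi=e^{AG}=e^{\beta x-2U}$. A direct calculation from (\ref{Ut}) gives
\[
\chi_t=\partial_x\big[(2y^2+2y_x+\tfrac32\beta^2-3\beta)\chi\big]+\big[6(1-\beta)y^2+\tfrac12\beta^2(3-\beta)\big]\chi.
\]
The last term is nonnegative, so the only possible loss is the flux at $x=\ell$. There $G=-2M+o(1)$ by (\ref{right}), while $X\ge-M$. Hence
\[
X_t\ge-e^{Cn}e^{A(G(\ell)-X)}\ge-e^{Cn-Mh^{c_0}/2}=-o(1).
\]

By (\ref{Xw}), the martingale $\int_{t_0}^\tau\dot X\,dw$ has quadratic variation at most $Cn^2h^{-2c_0}$. It therefore exceeds $-1/\ell$ outside a negligible event. It\^o's formula, (\ref{start}) and (\ref{Xw}) then give $X(\tau)\ge-o(1)$. In particular, the stopping is not caused by $X\le-M$. On $E$, outside a negligible event, we conclude that $\tau=T$ and $G_*(T)\ge-o(1)$.

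\emph{Step 4: the final time.}
Let $x_1\le\ell$ maximize $G$ at time $T$. By the definitions of $V$ and $G$,
\[
V(\ell)-V(x_1)=A\Phi(\ell)-\tfrac12\ell+\tfrac12A_*G_*+(A_*-A)\Phi(x_1).
\]
On $E$ we have $0\le A_*-A\le2n^{-3}A_*$. Outside a negligible event, Proposition~\ref{mass} gives $|\Phi(x_1)|\le Cn^2$ on $E$. Thus $V(\ell)-V(x_1)\ge(M-o(1))A_*$, and (\ref{Llow}) yields
\[
L(T)\ge(2-o(1))h>h.
\]
Since $w_*=\ell+O(1)$, it follows from (\ref{PE}) that
\[
\Prob(L(T)>h)\ge cn^{-9}e^{-w_*^2/(2S)}-Ce^{-\ell^2/S}\ge\exp\Big[-\frac{(\ell+C)^2}{2S}\Big]
\]
for large $h$. This is the lower bound in (\ref{law}).

\subsection{The densities and the peak parameter}

Let $\Lambda$ be either $L$ or the peak height $\eta$. Both are convex, vanish at $0$, and satisfy $0\le\Lambda(u)\le C(1+\|u\|_{H^1})^2$. Consequently
\begin{equation}
\Lambda(su)\ge s\Lambda(u)\qquad(s\ge1), \label{super}
\end{equation}
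and $\Lambda$ has Lipschitz constant at most $Cr$ on the $H^1$ ball of radius $r\ge1$. As in the Malliavin calculus \cite{bh}, we obtain a density by varying a single Gaussian coordinate of the noise.

Fix $\gamma>0$ and an interval $I\subset[\gamma,\infty)$. Constants may now depend on $\gamma$. For integers $j\ge j_0$, with $j_0$ large, let $s_j=T-2^{-5j}$ and
\[
\Omega_j=\Big\{\|u(s_j)\|_{H^2}\le2^j,\ \max_{[s_j,T]}|w-w(s_j)|\le4^{-j}\Big\}.
\]
On $[s_j,T]$ write $u=\alpha\varphi$ with $\alpha=e^{w-w(s_j)}$. Then $\varphi$ solves (\ref{phi}) with $\alpha$ in place of $A$. On $\Omega_j$, the energy inequality $\frac d{dt}\|\varphi\|_{H^2}\le C(1+\|\varphi\|_{H^2})^3$ gives $\|\varphi\|_{H^2}\le2^{j+1}$.

Consider two such coefficients $\alpha,\tilde\alpha$ with the same datum $u(s_j)$. The difference $\Delta=\varphi-\tilde\varphi$ solves $\Delta_t+(p\Delta)_x+\Delta_{xxx}=f_x$, where $\|p\|_{H^2}\le C4^j$ and $\|f\|_{H^2}\le C8^j\|\alpha-\tilde\alpha\|_\infty$. The $H^1$ energy estimate and Gronwall's inequality give
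\begin{equation}
\|\varphi(T)-\tilde\varphi(T)\|_{H^1}\le C4^{-j}\|\alpha-\tilde\alpha\|_\infty. \label{diff}
\end{equation}

Condition on the past $\mathcal F_{s_j}$ and on the Brownian bridge of $w$ over $[s_j,T]$. The remaining variable $r=w(T)-w(s_j)$ is Gaussian with variance $\sigma^22^{-5j}$, and $u(T)=e^r\varphi_r(T)$. Suppose that two values $r<r'$ are both compatible with $\Omega_j$ and both give $\Lambda\in I$. By (\ref{super}) and (\ref{diff}),
\[
\Lambda(e^{r'}\varphi_{r'})\ge e^{r'-r}\Lambda(e^r\varphi_r)-C2^{-j}(r'-r)\ge\Lambda(e^r\varphi_r)+\tfrac\gamma2(r'-r).
\]
Hence $r'-r\le2|I|/\gamma$, and
\begin{equation}
\Prob\big(\{\Lambda(u(T))\in I\}\cap\Omega_j\,\big|\,\mathcal F_{s_j}\big)\le C2^{5j/2}|I|. \label{anti}
\end{equation}

Since $\Prob(\Omega_j)\to1$, almost every realization lies in some $\Omega_j$. On $\Omega_j\setminus\Omega_{j-1}$, either $\|u(s_{j-1})\|_{H^2}>2^{j-1}$, or $|w-w(s_{j-1})|$ exceeds $4^{-j}$ on $[s_{j-1},s_j]$. The union of these two events belongs to $\mathcal F_{s_j}$. By Lemma~\ref{crude} and the reflection principle, it has probability at most $Ce^{-cj^2}$. Summing (\ref{anti}) over the first index $j\ge j_0$ for which $\Omega_j$ occurs, we obtain
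\begin{equation}
\Prob(\Lambda(u(T))\in I)\le C|I|\sum_{j\ge j_0}2^{5j/2}e^{-cj^2}\le C|I|. \label{sum}
\end{equation}
Thus $L(T)$ and $\eta$ have densities on $(0,\infty)$, bounded on each $[\gamma,\infty)$. In particular, $F$ exists.

For the pointwise bound on $F$, take $\tilde\alpha=1$ in (\ref{diff}). Then $\|u(T)-\tilde\varphi(T)\|_{H^1}\le C2^{-j}$ on $\Omega_j$. The unperturbed flow conserves $L$, so $|L(T)-L(s_j)|\le C$ on $\Omega_j$. With $\gamma=1$ and $I\subset[h,\infty)$, the factor $e^{-cj^2}$ in (\ref{sum}) can therefore be replaced by
\[
\min\{e^{-cj^2},\ \Prob(L(s_j)\ge h-C)\}.
\]
For a large constant $C_2$, the terms with $j>C_2\ell$ sum to $O(e^{-\ell^2/S})$. The remaining terms sum to at most $e^{C\ell}$ times the right-hand side of (\ref{upper}), and this factor is absorbed by increasing the constant there. The density of $L(T)$ at $h$ thus obeys the bound (\ref{upper}) for almost every large $h$. This completes the proof of Theorem~\ref{main}.

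Finally, in the present units (\ref{peak}) reads $\eta=1\pm(1-4\kappa_p^2)^{1/2}$ for $\kappa_p>0$. At $\kappa_p=\frac12-\delta$ both branches have $|d\eta/d\kappa_p|\le C\delta^{-1/2}$, and the density of $\eta$ is bounded near $\eta=1$. This proves Theorem~\ref{second}.

\section{Conclusion}

We have proved that the scattering parameter of the eKdV equation with random linear growth/damping obeys a loglognormal law near $\kappa_m$, with all radiation included. The coefficient is $\lambda_2=1/(2D\epsilon^2t_f)$ for every Schwartz initial wave of positive mass. In the far tail, the width of the leading soliton therefore follows the mass of the wave, and the adiabatic energy balance gives a coefficient four times too small. The parameter computed from the peak height behaves differently: its PDF diverges at most like $(\kappa_m-\kappa_p)^{-1/2}$.

These results concern the limit $\delta\to0$ at fixed time and disorder. They do not exclude that (\ref{fit}) describes a finite range of data with another coefficient. For the value $S=0.243$ used in \cite{chung}, the fitted coefficient was $0.8342$, while the energy balance gives $0.51$ and Theorem~\ref{main} gives $2.06$. Our lower bound is for the PDF averaged over $(\kappa_m-\delta,\kappa_m)$. A pointwise lower bound, and the true size of the correction $O(\ell\ln\ell)$, remain open.

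\end{document}
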